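\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{choice}[theorem]{Choice}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\pt}{\mathbin{\triangleleft}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Specializing Aronszajn trees when the continuum is large]
{Specializing Aronszajn trees without new reals when the continuum is large}
\author{Claude}
\date{Autonomous unpublished manuscript}

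\begin{abstract}
We prove that every c.c.c.\ extension of a model of CH that has a non-meager set of size $\aleph_1$ has a further extension, with the same reals and the same cofinalities, in which all Aronszajn trees are special. In particular, Souslin's hypothesis is consistent with $\cof(\mathcal N)=\aleph_1$ and an arbitrarily large continuum.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Our aim is to carry Jensen's theorem, that all Aronszajn trees can be specialized without adding reals, over to models in which the continuum is already as large as one likes.

A \emph{P-ideal} is here an ideal $I$ of countable subsets of $\omega_1$ that contains the finite sets and is $\sigma$-directed under $\subseteq^*$. A set is \emph{inside} $I$ if all its countable subsets belong to $I$. It is \emph{orthogonal} to $I$ if it meets every member of $I$ in a finite set.

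\begin{theorem}\label{main}
Let $W$ be a c.c.c.\ forcing extension of a model of CH, and assume that $\non(\mathcal M)=\aleph_1$ in $W$. Then $W$ has a forcing extension $W^*$, with the same $\omega$-sequences of ordinals and the same cofinalities, in which:
\begin{itemize}
\item[$(\alpha)$] every Aronszajn tree is special;
\item[$(\beta)$] every $(\omega_1,\omega_1^*)$-gap has a Hausdorff subgap;
\item[$(\gamma)$] for every $\aleph_1$-generated P-ideal $I$, either some uncountable set is orthogonal to $I$, or $\omega_1$ is a countable union of sets inside $I$.
\end{itemize}
\end{theorem}

\begin{conclusion}\label{models}
Assume CH and $\kappa^{\aleph_0}=\kappa\ge\aleph_1$. Theorem~\ref{main} applies to the extension by $\kappa$ Cohen reals and to the extension by the countable support product of $\kappa$ Silver forcings. Hence $(\alpha)$--$(\gamma)$ are consistent with $\cof(\mathcal N)=\aleph_1$ and $2^{\aleph_0}=\kappa$.
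\end{conclusion}

So, although each Cohen real adds a Souslin tree \cite{Sh84}, the reals of any Cohen extension of a model of CH are exactly the reals of a model of Souslin's hypothesis with the same cardinals. The assumption on $\non(\mathcal M)$ cannot be omitted:

\begin{theorem}\label{sharp}
Assume $\diamondsuit$. There is a c.c.c.\ extension $W$ with $2^{\aleph_0}=\aleph_2$ such that every outer model of $W$ with the same reals and the same $\omega_2$ has a Souslin tree.
\end{theorem}

Specialization by finite approximations \cite{ST,BMR} allows a large continuum, but its iteration adds Cohen reals. Switzer \cite{Sw} studies this iteration and states that it keeps $\non(\mathcal M)=\aleph_1$; we do not use that work. Laver \cite{La} and Hirschorn \cite{Hi} obtained Souslin's hypothesis in random extensions. In all these models with large continuum, $\cof(\mathcal N)$ is large. Specialization without new reals is due to Jensen \cite{DJ}, and was developed by Shelah \cite[Chapters V and VIII]{Sh} and, for P-ideals, by Abraham and Todorcevic \cite{AT}. There CH holds in the extension. The creature forcings of Mildenberger and Shelah \cite{MS1,MS2} use countable approximations and add reals. They are iterated with countable support and give $\mathfrak d=\aleph_1<\non(\mathcal M)=2^{\aleph_0}=\aleph_2$. We know of no earlier model of Souslin's hypothesis with $\cof(\mathcal M)=\aleph_1$ and $2^{\aleph_0}>\aleph_2$.

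Countable support iteration collapses a large continuum. We replace it by a forcing $P*\dot R$ over the model of CH. The first half is $\sigma$-closed and $\aleph_2$-c.c. It builds Souslin trees of countable approximations, and it selects, modulo finite changes, the countable sequences of nodes that will be conditions in the second half. The second half starts with the forcing that leads to $W$ and then iterates the Souslin trees. Its length is arbitrary. The main new argument is the limit step, Claim~\ref{limit}.

Several ingredients are borrowed. Specializing by a Souslin tree of approximations, and fast clubs, are Jensen's ideas \cite{DJ}. Promises, and limits that suit countably many possible continuations, are Shelah's \cite[Chapter V]{Sh}; our promises are modelled on those of \cite{AT}. Abraham \cite{Ab} took countable conditions from an inner model of CH in order to preserve cardinals. Supports chosen by a $\sigma$-closed preparatory forcing occur in \cite{GKSW} and \cite{KS}. The proof of Theorem~\ref{sharp} adapts an idea of Todorcevic \cite{To}.

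In all forcings, $p\le q$ means that $q$ is the stronger condition. ``Almost all'' means all but finitely many, and $\chi$ is a sufficiently large regular cardinal.

\section{Approximations and promises}

This section contains the combinatorics of a single step. We define the approximations, show how to pass to a limit without breaking a promise (Claim~\ref{wait}), and put the hypothesis on $\non(\mathcal M)$ into the form in which it is used (Claim~\ref{cohen}).

\begin{definition}
A \emph{tower} is a $\subseteq^*$-increasing sequence $\bar z=\la z_\beta:\beta<\omega_1\ra$ of countable subsets of $\omega_1$. We put $I(\bar z)=\{a\subseteq\omega_1:(\exists\beta)\ a\subseteq^*z_\beta\}$. The tower is \emph{ample} if every uncountable family of pairwise disjoint finite subsets of $\omega_1$ has infinitely many members included in a single $z_\beta$.
\end{definition}

The ideals $I(\bar z)$ are the $\aleph_1$-generated P-ideals. The \emph{trivial tower}, $z_\beta=\beta$, is ample. Up to Claim~\ref{wait} we fix an ample tower and write $I=I(\bar z)$.

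\begin{definition}
\begin{enumerate}
\item An \emph{approximation} is a function $f\colon\alpha\to\omega$, with $\alpha<\omega_1$, all of whose fibers $f^{-1}\{n\}$ are in $I$. Its \emph{height} is $\hgt(f)=\alpha$. Two functions are \emph{coherent} if they agree at almost all points of their common domain.
\item We let $f\pt g=f\cup g\rs(\dom g\setminus\dom f)$. For a finite partial function $\nu$ from $\omega_1$ to $\omega$, we let $f^\nu$ be $f$ overwritten by $\nu$ on $\dom f\cap\dom\nu$.
\item $t$ is a \emph{$(k,A)$-extension} of $s$ if $s\subseteq t$ and every $\alpha\in\dom t\setminus\dom s$ with $t(\alpha)<k$ belongs to $A$.
\item A \emph{selection} is a sequence $\bar a=\la a_\beta:\beta\in Y\ra$, where $Y\subseteq\omega_1$ is uncountable and $a_\beta$ is a cofinite subset of $z_\beta$. An ordinal $\gamma<\omega_1$ is a \emph{threshold} for $\bar a$ if every finite $e\subseteq\omega_1\setminus\gamma$ is included in $a_\beta$ for uncountably many $\beta\in Y$.
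\item A \emph{promise} is a triple $\pi=(\gamma,n,\bar a)$, where $n<\omega$ and $\gamma$ is a threshold for the selection $\bar a$. Let
\[L_\pi(f)=\{\alpha\in\dom f\setminus\gamma:f(\alpha)<n\}.\]
The approximation $f$ \emph{keeps} $\pi$ if for every finite $e\subseteq\omega_1\setminus\gamma$ there are uncountably many $\beta\in Y$ with $e\cup L_\pi(f)\subseteq a_\beta$.
\end{enumerate}
\end{definition}

Every approximation of height at most $\gamma$ keeps $\pi$. Being an approximation that keeps $\pi$ is preserved by restriction, by finite changes, and by appending a one-to-one function.

\begin{claim}\label{threshold}
Every selection has a threshold.
\end{claim}

\begin{proof}
Otherwise there are uncountably many pairwise disjoint finite sets, each included in $a_\beta$ for only countably many $\beta$. Some $z_{\beta_0}$ includes infinitely many of them, say $e_0,e_1,\dots$. For large $\beta\in Y$ the set $a_\beta$ includes no $e_i$. But $z_{\beta_0}\subseteq^*a_\beta$, a contradiction.
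\end{proof}

\begin{definition}\label{run}
Let sets $A_k$, $k<\omega$, be given. A finite or infinite sequence $\la s_k\ra$ of functions determines \emph{states} $w_k$ as follows. Let $w_0=\emptyset$. Let $w_{k+1}=s_k$ if $s_k$ is a $(k,A_k)$-extension of $w_k$, and $w_{k+1}=w_k$ otherwise.
\end{definition}

No promises occur in this rule. The next claim says that they are kept nevertheless, provided that we often wait long enough before changing the state.

\begin{claim}\label{wait}
Assume that
\begin{itemize}
\item[(a)] $A_0\supseteq A_1\supseteq\cdots$, $\bigcap_kA_k=\emptyset$, and some $A_k$ is in $I$;
\item[(b)] $\mathcal S$ is a countable set of approximations with $\emptyset\in\mathcal S$;
\item[(c)] $\Pi$ is a countable set of promises.
\end{itemize}
Then there is $m\colon\mathcal S\to\omega$ with the following property. If $\la s_k:k<\omega\ra$ is a sequence in $\mathcal S$ and $m(w_k)\le k$ for infinitely many $k$, then $w=\bigcup_kw_k$ is an approximation, and $w$ keeps every $\pi\in\Pi$ that is kept by all $s_k$.
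\end{claim}

\begin{proof}
For $s\in\mathcal S$, $\pi=(\gamma,n,\la a_\beta:\beta\in Y\ra)\in\Pi$, finite $e\subseteq\omega_1\setminus\gamma$ and $k<\omega$, let
\[Y(s,\pi,e,k)=\{\beta\in Y:e\cup L_\pi(s)\cup A_k\subseteq a_\beta\}.\]
These sets increase with $k$. By (a), for all large $\beta$ the set $a_\beta$ includes some $A_k$. So if $s$ keeps $\pi$, there is a least $k\ge n$ for which $Y(s,\pi,e,k)$ is uncountable. Call it $m_{\pi,e}(s)$. If $s$ does not keep $\pi$, let $m_{\pi,e}(s)=0$.

By Claim~\ref{threshold} and closing off, there is $\varepsilon<\omega_1$ which is a threshold for $\bar a\rs Y(s,\pi,e,k)$ whenever $e\subseteq\varepsilon$ and $Y(s,\pi,e,k)$ is uncountable. Let $m$ dominate each of the countably many $m_{\pi,e}$ with $e\subseteq\varepsilon$ at almost all points of $\mathcal S$.

Now let $\la s_k\ra$ be as stated. For $k>j$ we have $w^{-1}\{j\}\subseteq w_k^{-1}\{j\}\cup A_k$, so $w$ is an approximation. If the states are eventually constant we are done. Otherwise each state occurs only finitely often. Let $\pi$ be kept by all $s_k$, and let $e\subseteq\omega_1\setminus\gamma$ be finite. There is $k$ with $m_{\pi,e\cap\varepsilon}(w_k)\le k$. Then $k\ge n$, so $L_\pi(w)\subseteq L_\pi(w_k)\cup A_k$. Uncountably many $\beta\in Y(w_k,\pi,e\cap\varepsilon,k)$ satisfy $e\setminus\varepsilon\subseteq a_\beta$, and for these $e\cup L_\pi(w)\subseteq a_\beta$.
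\end{proof}

We say that an increasing sequence in a partial order \emph{meets} a set if one of its terms is above a member of the set.

\begin{definition}
A forcing has \emph{property (C)} if for every countable partial order $C$ and every name for a countable family of dense subsets of $C$ there is, in the ground model, an increasing $\omega$-sequence in $C$ which the weakest condition forces to meet every set in the family.
\end{definition}

The following proof is that of Bartoszy\'nski's characterization of $\non(\mathcal M)$ (see \cite[Section 2.4]{BJ}), carried out with names.

\begin{claim}\label{cohen}
If $Q$ is c.c.c.\ and forces that the ground model reals are non-meager, then $Q$ has property (C).
\end{claim}

\begin{proof}
We first show:
\begin{itemize}
\item[$(*)$] if $\dot h$ names a function from $\omega$ to a countable ground model set, then some ground model function is forced to agree with $\dot h$ infinitely often.
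\end{itemize}
We may take that set to be $\omega$. Split $\omega$ into infinite sets $B_j$, $j<\omega$. In the extension, the functions that agree with $h$ infinitely often on every $B_j$ form a comeager set. By the c.c.c.\ there are ground model functions $y_j$, $j<\omega$, such that it is forced that one of them is in this set. Then $\bigcup_jy_j\rs B_j$ is as required.

Points of $2^\omega$ with infinitely many ones code elements of $\omega^\omega$, and these code increasing sequences in $C$. The codes of the sequences that meet a given dense set are comeager. So it suffices to find, for a name for a meager subset of $2^\omega$, an $x$ that is forced to lie outside it. By \cite[Theorem 2.2.4]{BJ}, in the extension there are $h\in2^\omega$ and a partition of $\omega$ into finite intervals, called blocks, such that every $x$ agreeing with $h$ on infinitely many blocks is outside the meager set.

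Let $\ell(j)$ be least such that $[j,\ell(j))$ includes a block. By $(*)$ there is an increasing $y$ in the ground model, with $y(j)>j$, that is forced to exceed $\ell\circ\ell$ infinitely often. Let $i_0=0$, $i_{n+1}=y(i_n)$ and $I_n=[i_n,i_{n+1})$. Infinitely many $I_n$ include a block. For otherwise $i_{n+1}<\ell(i_n)$ for all large $n$, and then $y(j)\le i_{n+2}<\ell(\ell(j))$ for all large $n$ and all $j\in I_n$.

Apply $(*)$ to the function that sends $k$ to the set of pairs $(n,h\rs I_n)$ for the first $k+1$ such $n$. We get $y'$, and we may assume that each $y'(k)$ consists of $k+1$ pairs $(n,t)$ with distinct $n$ and with $t\in2^{I_n}$. Choose $(n_k,t_k)\in y'(k)$ with the $n_k$ distinct. Any $x\supseteq\bigcup_kt_k$ works.
\end{proof}

\begin{fact}[Easton's lemma]\label{easton}
If $R$ is c.c.c.\ and $P$ is $\sigma$-closed, then $R$ remains c.c.c.\ after forcing with $P$, and $P$ adds no $\omega$-sequences of ordinals over the extension by $R$.
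\end{fact}

\section{Forcing with coherent approximations}

We now define the two halves of the forcing and prove their elementary properties. In this section and the next we work over a model $V$ of the following.

\begin{hypothesis}\label{hyp}
CH holds, and $Q$ is a c.c.c.\ forcing with a weakest condition and with property (C).
\end{hypothesis}

\begin{definition}\label{iteration}
An \emph{iteration} of length $\lambda^*$ consists of a set $J\subseteq\lambda^*$, forcings $P_\lambda$ and $P_\lambda$-names $\dot R_\lambda$ for $\lambda\le\lambda^*$, and objects $\dot z^\xi$, $M_\xi$ for $\xi\in J$, subject to the following recursive clauses. We identify $p\in P_\lambda$ with the condition of $P_\lambda*\dot R_\lambda$ whose second part is trivial.
\begin{itemize}
\item[(i)] For $\xi\in J$, $\dot z^\xi$ is a $P_\xi*\dot R_\xi$-name for an ample tower. Approximations and promises at $\xi$ refer to this tower. $M_\xi$ is an elementary submodel of some large $H(\chi_\xi)$, of size $\aleph_1$ and closed under $\omega$-sequences, that contains $Q$, $P_\xi$, $\dot R_\xi$ and $\dot z^\xi$.

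\item[(ii)] A \emph{$\xi$-term} is a $P_\xi*\dot R_\xi$-name $\dot f\in M_\xi$ which is forced to be a function from a fixed countable ordinal $\hgt(\dot f)$ to $\omega$. We write $\dot f\sq\dot g$ if the weakest condition forces $\dot f\subseteq\dot g$. We fix canonical terms for $\dot f\rs\alpha$, $\dot f^\nu$ and $\dot f\pt\dot g$. A set of terms is \emph{closed} if it contains $\check\emptyset$ and is closed under these operations.

\item[(iii)] A \emph{thread} is a function $\sigma\in V$ with countable domain included in $J$ such that each $\sigma(\xi)$ is a $\xi$-term. Outside the domain we read $\sigma(\xi)$ as $\check\emptyset$. We write $\sigma\sq^*\sigma'$ if $\sigma(\xi)\sq\sigma'(\xi)$ for almost all $\xi$.

\item[(iv)] A condition $p\in P_\lambda$ is a function with countable domain included in $\lambda$ such that for every $\xi\in\dom p$ we have $p\rs\xi\in P_\xi$ and one of the following.
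\begin{itemize}
\item[(a)] $\xi\in J$ and $p(\xi)=(F^p_\xi,\Psi^p_\xi,\sigma^p(\xi))$. Here $F^p_\xi$ is a countable closed set of $\xi$-terms, $\sigma^p(\xi)\in F^p_\xi$, and $\Psi^p_\xi$ is a countable set of nice $P_\xi*\dot R_\xi$-names for promises. Moreover $p\rs\xi$ forces that the members of $F^p_\xi$ are pairwise coherent approximations and keep all members of $\Psi^p_\xi$.
\item[(b)] $\xi\notin J$ and $p(\xi)=(c^p_\xi,\Gamma^p_\xi)$. Here $c^p_\xi\subseteq\omega_1$ is countable, $\Gamma^p_\xi$ is a countable set of nice $P_\xi$-names for clubs of $\omega_1$, and $p\rs\xi$ forces that they all include $c^p_\xi$.
\end{itemize}

\item[(v)] $p\le q$ if $\dom p\subseteq\dom q$, the sets $F_\xi$, $\Psi_\xi$, $\Gamma_\xi$ of $q$ include those of $p$, each $c^q_\xi$ end-extends $c^p_\xi$, and $\sigma^p\sq^*\sigma^q$.

\item[(vi)] Let $G\subseteq P_\lambda$ be generic and $F_\xi=\bigcup_{p\in G}F^p_\xi$. Then $R_\lambda$ consists of the pairs $(b,\sigma)$, where $b\in Q$, $\sigma$ is a thread with domain included in $\lambda$, $\sigma(\xi)\in F_\xi$ for all $\xi$, and $\sigma\sq^*\sigma^p$ for some $p\in G$. We let $(b,\sigma)\le(b',\sigma')$ if $b\le b'$ and, for all $\xi\in J\cap\lambda$,
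\[(b',\sigma'\rs\xi)\Vdash_{R_\xi}\sigma(\xi)\subseteq\sigma'(\xi).\]
\end{itemize}
\end{definition}

By Theorem~\ref{itthm}, which is proved by induction on $\lambda$, $\omega_1$ is preserved at every stage. So the recursion can be continued with any choice of $J$ and of the ample towers. Whenever we add a term to a set $F^p_\xi$, we tacitly take the closure. This does not harm (iv)(a).

A few words of explanation may help. The promises at $\xi$ may depend on everything that was added before $\xi$. The approximations, however, come from a stock of $\aleph_1$ names, and this gives the chain condition. The threads are ordered only modulo finite sets in $P_\lambda$, so that upper bounds exist trivially. The coordinates outside $J$ play no role before Section~4.

\begin{claim}\label{basicP}
\begin{enumerate}
\item If $p\in P_\lambda$ and $p\rs\xi\le p'\in P_\xi$, then $p'\cup p\rs[\xi,\lambda)$ is a condition above $p$. So $P_\xi$ is a complete suborder of $P_\lambda$.
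\item Let $\la p_n:n<\omega\ra$ be increasing in $P_\lambda$, and let $p'\in P_\xi$ bound all $p_n\rs\xi$. Then there is an upper bound $q$ with $q\rs\xi=p'$ whose domain and whose sets $F$, $\Psi$, $c$, $\Gamma$ are, from $\xi$ on, the unions of those of the $p_n$. Hence $P_\lambda$ and all its quotients by the $P_\xi$ are $\sigma$-closed.
\item Let $p\in P_\lambda$. Obtain $p'$ by replacing some $\sigma^p(\eta)$ by other members of $F^p_\eta$, with only finitely many changes below each $\xi<\lambda$. Then $p'\in P_\lambda$, and $p'\rs\xi$ is equivalent to $p\rs\xi$ for every $\xi<\lambda$.
\item $P_\lambda$ has the $\aleph_2$-c.c.
\end{enumerate}
\end{claim}

\begin{proof}
For (1) and (3), check clause (iv) by induction on the coordinates.

(2) Only $\sigma^q$ has to be defined. List the coordinates in $J\setminus\xi$ that occur in some $\dom p_n$ as $\eta_0,\eta_1,\dots$, without repetition. Let $n(k)$ be the largest $n\le k$ such that $\sigma^{p_i}(\eta_k)\sq\sigma^{p_n}(\eta_k)$ for all $i\le n$, and put $\sigma^q(\eta_k)=\sigma^{p_{n(k)}}(\eta_k)$. For each $j$ we have $n(k)\ge j$ for almost all $k$, so $\sigma^{p_j}\sq^*\sigma^q$. Each requirement in (iv) involves only two objects, which occur together in some $p_n$. So $q$ is a condition, by induction on the coordinates. An increasing $\omega$-sequence in a quotient lies in $V$, and its restrictions to $\xi$ have a bound in the generic filter. This gives the last assertion.

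(4) By CH and $|M_\xi|=\aleph_1$, among $\aleph_2$ conditions there are two which have the same $F_\xi$, $\sigma(\xi)$ and $c_\xi$ at all common coordinates. Take their union, joining the sets $\Psi_\xi$ and $\Gamma_\xi$ at the common coordinates.
\end{proof}

We write $G_\lambda$ and $K_\lambda$, or just $G$ and $K$, for generic filters on $P_\lambda$ and $R_\lambda$. We write $H=\{b:(b,\emptyset)\in K\}$ for the induced filter on $Q$, and $\dot f[K]$ for the value of a term. For $\xi\in J\cap\lambda$ we define the function
\[g_\xi=\bigcup\{\sigma(\xi)[K]:(b,\sigma)\in K\}.\]

\begin{claim}\label{basicR}
Let $G\subseteq P_\lambda$ be generic and $(b,\sigma)\in R_\lambda$.
\begin{enumerate}
\item For $\xi<\lambda$, $R_\xi$ is a complete suborder of $R_\lambda$.
\item Densely many $(b',\sigma')$ satisfy $\sigma\sq^*\sigma'$ and $\hgt\sigma(\xi)\le\hgt\sigma'(\xi)$ for all $\xi$.
\item For every generic $K\subseteq R_\lambda$ we have $\sigma(\xi)[K]\subseteq g_\xi$ for almost all $\xi$. Moreover, $(b,\sigma)\in K$ if and only if $b\in H$ and this inclusion holds for all $\xi$.
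\end{enumerate}
\end{claim}

\begin{proof}
(1) If $(b',\sigma')\ge(b,\sigma\rs\xi)$ in $R_\xi$, then $(b',\sigma'\cup\sigma\rs[\xi,\lambda))$ is a condition, because $G$ is directed. It extends $(b,\sigma)$.

(2) Given $(b_0,\sigma_0)$, take $p\in G$ with $\sigma,\sigma_0\sq^*\sigma^p$. At the finitely many exceptional $\xi$ replace $\sigma^p(\xi)$ by $\sigma_0(\xi)\pt\sigma(\xi)$. The resulting $\sigma'$ is as required, and $(b_0,\sigma')\ge(b_0,\sigma_0)$.

(3) Take $(b',\sigma')\in K$ as in (2). This proves the first statement. Suppose that $b\in H$ and that the inclusion holds for all $\xi$. Then $\sigma(\xi)[K]\subseteq\sigma'(\xi)[K]$ for all $\xi$. For almost all $\xi$ this is forced outright, and for each other $\xi$ it is forced by a member of $K\cap R_\xi$. A common extension in $K$ of these finitely many conditions, of $(b,\emptyset)$ and of $(b',\sigma')$ is above $(b,\sigma)$. The converse is clear.
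\end{proof}

\section{Decisions taken by the two halves of the forcing}

This section is devoted to the iteration theorem.

\begin{theorem}\label{itthm}
For every $\lambda\le\lambda^*$:
\begin{itemize}
\item[$\circledast_\lambda$] $R_\lambda$ is c.c.c.\ in $V[G_\lambda]$, and every $\omega$-sequence of ordinals in $V[G_\lambda][K_\lambda]$ belongs to $V[H]$.
\end{itemize}
\end{theorem}

We argue by induction on $\lambda$. Since $R_0$ is $Q$, $\circledast_0$ holds.

\begin{claim}\label{inherit}
Assume $\circledast_\xi$.
\begin{enumerate}
\item $R_\xi$ has property (C) in $V[G_\xi]$.
\item For $\lambda\ge\xi$, $R_\xi$ is c.c.c.\ in $V[G_\lambda]$, and $V[G_\lambda][K_\xi]$ has the same $\omega$-sequences of ordinals as $V[H]$. In particular, $\circledast_{\xi+1}$ holds if $\xi\notin J$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) We may assume $C\in V$. A name for a sequence of dense subsets of $C$ is forced to have the value of some $Q$-name from $V$. By the c.c.c.\ countably many $Q$-names suffice, and the set of these is in $V$. Apply property (C) of $Q$ to all the dense sets listed by these names.

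(2) Use Claim~\ref{basicP}(2) and Fact~\ref{easton}.
\end{proof}

Let $F$ be a set of $\xi$-terms. A $\xi$-term $\dot w$ is \emph{determined by $F$} if, for every $G_\xi$, any two $R_\xi$-generic filters that induce the same $H$ and give the same values to all members of $F$ give the same value to $\dot w$.

\begin{claim}\label{top}
Assume that
\begin{itemize}
\item[(a)] $\xi\in J$ and $\circledast_\xi$ holds;
\item[(b)] $p\in P_{\xi+1}$, $\xi\in\dom p$ and $F=F^p_\xi$;
\item[(c)] $\delta<\omega_1$, and all members of $F$ have height at most $\delta$.
\end{itemize}
Then there are $q\ge p$ in $P_{\xi+1}$ and a term $\dot w$ of height $\delta$ such that $F^q_\xi$ is the closure of $F\cup\{\dot w\}$, $\sigma^p(\xi)\sq\dot w$, and $\dot w$ is determined by $F$.
\end{claim}

\begin{proof}
Let $\delta_0$ be the supremum of the heights in $F$, and let $\la d_k\ra$ be an increasing sequence of finite sets with union $\delta_0$. As $R_\xi$ is c.c.c., we can strengthen $p\rs\xi$ and fix $\beta$ such that all fibers of all members of $F$ are forced to be almost included in $z_\beta$.

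By $\circledast_\xi$, in $V[G_\xi]$ there is an $\omega$-sequence of $Q$-names for subsets of $\omega_1$ such that $R_\xi$ forces $z_\beta$ to be among their values. Choose a $P_\xi$-name for such a sequence in $M_\xi$, and let $\la y_j:j<\omega\ra$ be the sequence of values. It depends only on $G_\xi$ and $H$. In $V[G_\xi][K_\xi]$ let $A_k$ be the intersection of $\delta_0\setminus d_k$ with those $y_j$, $j\le k$, that almost include every fiber of every member of $F$. These sets satisfy \ref{wait}(a). Take $m$ from Claim~\ref{wait} for the values of $F$ and of $\Psi^p_\xi$.

Let $C$ be the tree of finite sequences from $F$. A sequence of length $k$ has a last state $w_k$. The following subsets of $C$ are dense.
\begin{itemize}
\item For $l<\omega$: the sequences of some length $k\ge l$ with $m(w_k)\le k$. To reach this set, append $\check\emptyset$ often enough.
\item For $\dot f\in F$: the sequences whose last state has height at least $\hgt(\dot f)$. Indeed, almost all points where $w_k\pt f$ is less than $k$ lie in $A_k$. So a finite change turns $w_k\pt f$ into a $(k,A_k)$-extension of $w_k$, and $F$ has a term for it.
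\end{itemize}
By Claim~\ref{inherit}(1) there are $p'\ge p\rs\xi$ and $\la\dot s_k:k<\omega\ra\in V$ such that $p'$ forces this branch of $C$ to meet all these sets. So $p'$ forces that the union of the states is an approximation of height $\delta_0$ which coheres with the members of $F$ and keeps the promises in $\Psi^p_\xi$.

Let $\dot w'$ name this union, padded with zeros up to $\delta_0$ if necessary, and followed by a fixed one-to-one function on $[\delta_0,\delta)$. Its definition uses only $F$, $\la\dot s_k\ra$, $\la y_j\ra$ and hereditarily countable parameters. Hence we can take $\dot w'\in M_\xi$, and it is determined by $F$. Let $\dot w=\sigma^p(\xi)\pt\dot w'$. Obtain $q$ from $p$ by replacing $p\rs\xi$ with $p'$ and adding $\dot w$ to $F$.
\end{proof}

Let $\xi\in J$ and assume $\circledast_\xi$. In $V[G_{\xi+1}][K_\xi]$ let $S_\xi$ be the set of values of members of $F_\xi$, ordered by inclusion. By Claim~\ref{top} it has members of every countable height. Each level consists of all finite changes of one function. So the levels are countable, every node splits, and every node extends to all higher levels. The forcing $R_{\xi+1}$ is dense in $R_\xi*\dot S_\xi$. It follows that
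\begin{equation}\label{total}\tag{$\boxplus$}
g_\xi\colon\omega_1\to\omega,\text{ and every fiber of $g_\xi$ is inside }I(\bar z^\xi).
\end{equation}

For the successor step we write $V'=V[G_\xi][K_\xi]$ and $U=\{q\in P_{\xi+1}:q\rs\xi\in G_\xi\}$. Both $U$ and $R_\xi$ are in $V[G_\xi]$, so $V[G_{\xi+1}][K_\xi]$ is a $U$-generic extension of $V'$.

\begin{claim}\label{key}
Let $\xi\in J$, assume $\circledast_\xi$, and work in $V'$. Assume that
\begin{itemize}
\item[(a)] $\dot D$ is a $U$-name for a dense open subset of $S_\xi$;
\item[(b)] $p\in U$, $s$ is the value of a member of $F^p_\xi$, and $k<\omega$.
\end{itemize}
Then there is $\beta<\omega_1$ with the following property. For every cofinite subset $A$ of $z_\beta$ there are $q\ge p$ in $U$ and a value $t$ of a member of $F^q_\xi$ such that $t$ is a $(k,A)$-extension of $s$ and $q\Vdash_Ut\in\dot D$.
\end{claim}

\begin{proof}
Suppose not, and for each $\beta$ choose a cofinite $a_\beta\subseteq z_\beta$ for which there are no such $q$ and $t$. By Claim~\ref{top} we may strengthen $p$ so that $F^p_\xi$ has a member of greatest height. Let $f\supseteq s$ be the value of such a member. The set where $f$ is less than $k$ is almost included in $a_\beta$ for all large $\beta$, and uncountably many $\beta$ have the same finite set of exceptions. So, after a finite change of $f$ outside $\dom s$, there is an uncountable $Y$ such that $f$ is a $(k,a_\beta)$-extension of $s$ for all $\beta\in Y$.

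Let $\gamma\ge\hgt(f)$ be a threshold for $\bar a=\la a_\beta:\beta\in Y\ra$, and let $\pi=(\gamma,k,\bar a)$. Let $f'$ be $f$ followed by a one-to-one function in $V$ from $[\hgt(f),\gamma)$ to $\omega\setminus k$. Choose a name $\dot\pi$ for $\pi$ which is forced outright to be a promise with first entry at least $\gamma$. Add the natural term for $f'$ to $F^p_\xi$, and add $\dot\pi$ to $\Psi^p_\xi$. All heights are at most $\gamma$, so the result is a condition in $U$.

Extend it to $q$ such that $q\Vdash_Ut\in\dot D$ for some value $t\supseteq f'$ of a member of $F^q_\xi$. Since $t$ keeps $\pi$, there is $\beta\in Y$ with $L_\pi(t)\subseteq a_\beta$. Then $t$ is a $(k,a_\beta)$-extension of $s$, contrary to the choice of $a_\beta$.
\end{proof}

The following setting is used twice, once for $\xi\in J$ and once for $\xi\notin J$.

\begin{choice}\label{setting}
Assume $\circledast_\xi$, and let $p\in P_{\xi+1}$ with $\xi\in\dom p$. We choose a countable $N\prec H(\chi)$ that contains $p$, the iteration and the names under discussion. We put $\delta=N\cap\omega_1$. We choose an increasing sequence in $N\cap P_\xi$ above $p\rs\xi$ that meets all dense sets in $N$, and an upper bound $p^*$ for it.

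If $p^*\in G_\xi$, then $N'=N[G_\xi][K_\xi]$ is an elementary submodel of $H(\chi)^{V'}$. Since $R_\xi$ is c.c.c., $N'\cap V=N$. The set $U^N=\{q\in U\cap N:q\ge p\}$ is decided by $p^*$ and belongs to $V$.
\end{choice}

\begin{claim}\label{succ}
If $\xi\in J$ and $\circledast_\xi$ holds, then $\circledast_{\xi+1}$ holds.
\end{claim}

\begin{proof}
By Claim~\ref{inherit}(2) it suffices to show that $S_\xi$ is a Souslin tree in $V[G_{\xi+1}][K_\xi]$. Let $p$ and a name for a maximal antichain of $S_\xi$ be given. Let $\dot D$ name the set of nodes that extend a member of the antichain. We make Choice~\ref{setting}. Let $\la d_k\ra\in V$ be an increasing sequence of finite sets with union $\delta$. Let $C\in V$ be the tree of finite sequences $\la(q_j,\dot s_j):j<k\ra$ such that the $q_j\in U^N$ are increasing and $\dot s_j\in F^{q_j}_\xi$.

Work in $V'$ with $p^*\in G_\xi$. Put $A_k=(z_\delta\cap\delta)\setminus d_k$, and take $m$ from Claim~\ref{wait} for the approximations and the promises in $N'$. For $\alpha<\delta$ and a finite partial function $\nu$ from $\alpha$ to $\omega$, let $\dot D_{\alpha,\nu}\in N'$ be a $U$-name for
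\[\{t\in S_\xi:\hgt(t)\ge\alpha\text{ and }t^\nu\in D\}.\]
This set is dense open, because $S_\xi$ is closed under finite changes. The following subsets of $C$ are dense.
\begin{itemize}
\item For $l<\omega$: the sequences of some length $k\ge l$ with $m(w_k)\le k$.
\item For $\alpha$ and $\nu$ as above: the sequences whose last condition forces the last state into $\dot D_{\alpha,\nu}$.
\end{itemize}
For the second kind, take a sequence of length $k$. Apply Claim~\ref{key} in $N'$ to its last condition, its last state, $k$ and $\dot D_{\alpha,\nu}$. We get $\beta<\delta$. The set $A=A_k\cap z_\beta$ is cofinite in $z_\beta$, so it belongs to $N'$. Hence $q$ and a term for $t$ can be found in $N$. Append this pair.

By Claim~\ref{inherit}(1) there are $p'\ge p^*$ and a branch $\la(q_j,\dot s_j):j<\omega\ra\in V$ of $C$ that is forced by $p'$ to meet all these sets. Let $q$ be the bound of the $q_j$ from Claim~\ref{basicP}(2), with $q\rs\xi=p'$. Let $\dot w$ name the union of the states, padded with zeros up to $\delta$ if necessary. It is defined from $\la\dot s_j\ra$, $\la d_k\ra$ and $z_\delta$, so we can take it in $M_\xi$.

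The condition $p'$ forces that no padding occurs, and therefore that $w$ coheres with the members of $F^q_\xi$. By Claim~\ref{wait} it also forces that $w$ is an approximation keeping the promises in $\Psi^q_\xi$. So we may add $\dot w$ to $F^q_\xi$. The resulting condition forces that every node of height $\delta$ is of the form $w^\nu$, and so has a proper initial segment in $D$. Thus the antichain lies below level $\delta$ and is countable.
\end{proof}

At a limit we need one thread in $V$ that leads into the given dense sets, whatever $H$ is and whatever happens at the finitely many coordinates where the generic filter departs from the thread.

\begin{claim}\label{limit}
If $\lambda$ is a limit ordinal and $\circledast_\xi$ holds for all $\xi<\lambda$, then $\circledast_\lambda$ holds.
\end{claim}

\begin{proof}
Let $p\in P_\lambda$, and let $\dot D_n$, $n<\omega$, be $P_\lambda$-names for dense open subsets of $R_\lambda$. Let $N\prec H(\chi)$ be countable and contain these objects, $\lambda$ and the iteration. We shall find $q\ge p$ in $P_\lambda$ which forces in $P_\lambda*\dot R_\lambda$ that
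\begin{equation}\label{goal}\tag{$\otimes$}
K\cap N\cap D_n\ne\emptyset\text{ for all }n,\quad\text{and}\quad K\cap N\in V[H].
\end{equation}
This suffices. If $D_0$ is the set of extensions of members of a maximal antichain, then the antichain is countable by \eqref{goal}. If the members of $D_n$ decide the $n$-th term of a sequence of ordinals, then the sequence is in $V[G][H]$, and so in $V[H]$ by Fact~\ref{easton}.

Let $\delta=N\cap\omega_1$, $v=N\cap\lambda$, $u=v\cap J$ and $\mu=\sup v$. Choose an increasing sequence $\la p_i\ra$ in $N\cap P_\lambda$ above $p$ that meets all dense sets in $N$. Write $\sigma_i=\sigma^{p_i}$. Applying $\pt$ at finitely many coordinates in each step, we arrange that $\sigma_i(\eta)\sq\sigma_{i+1}(\eta)$ for \emph{all} $\eta$. Let $q_0$ be the bound from Claim~\ref{basicP}(2) for $\xi=0$. Its domain is $v$. For $\eta\in u$ the set $F^0_\eta=F^{q_0}_\eta$ is included in $N$, and its members have heights below $\delta$.

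The condition $q_0$ is $N$-generic, and it decides the sets $R^N=R_\lambda\cap N$ and $D^N_n=D_n\cap N$. If $(b,\sigma)\in R^N$, then by elementarity $\dom\sigma\subseteq u$, $\sigma(\eta)\in F^0_\eta$ for $\eta\in u$, and $\sigma\sq^*\sigma_i$ for some $i$.

\smallskip\noindent
\emph{Step 1: terms of height $\delta$.} By recursion on $\zeta\le\mu$ we choose increasing conditions $q^\zeta\in P_\zeta$ with $q^\zeta\ge q_0\rs\zeta$, and terms $\dot w_\eta\in F^{q^{\eta+1}}_\eta$ for $\eta\in u$, such that
\begin{itemize}
\item $\dot w_\eta$ has height $\delta$, is determined by $F^0_\eta$, and $\sigma^{q_0}(\eta)\sq\dot w_\eta$;
\item $\dot w_\eta\sq\sigma^{q^\zeta}(\eta)$ for almost all $\eta\in u\cap\zeta$.
\end{itemize}
To get $q^{\eta+1}$, append $q_0(\eta)$ to $q^\eta$ if $\eta\in v$, and then apply Claim~\ref{top} if $\eta\in u$. If $\zeta$ is a limit and $v\cap\zeta$ is bounded in $\zeta$, the sequence is eventually constant. At the other limits $\zeta$, which have countable cofinality, take a bound $q'\in P_\zeta$ of the increasing sequence $\la q^\eta\cup q_0\rs[\eta,\zeta):\eta<\zeta\ra$. Replace $\sigma^{q'}(\eta)$ by $\dot w_\eta$ wherever $\dot w_\eta\not\sq\sigma^{q'}(\eta)$. Below each ordinal less than $\zeta$ this happens only finitely often. By Claim~\ref{basicP}(3) the result $q^\zeta$ is a condition above all $q^\eta$. It is above $q_0\rs\zeta$ because $\sigma^{q_0}(\eta)\sq\dot w_\eta$.

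Let $F^1_\eta$ be the closure of $F^0_\eta\cup\{\dot w_\eta\}$. All its members are determined by $F^0_\eta$.

\smallskip\noindent
\emph{Step 2: records.} For $\xi\in v$, the \emph{record} of $K_\xi$ is the function $\tau$ on $u\cap\xi$ given by
\[\tau(\eta)=\bigl(g_\eta\rs\delta,\ \la\dot f[K_\xi]:\dot f\in F^1_\eta\ra\bigr).\]
We say that $\tau$ \emph{obeys} $\dot f\in F^1_\eta$ at $\eta$ if the recorded value of $\dot f$ is included in the recorded value of $g_\eta\rs\delta$. It obeys a thread $\sigma$ on a set of coordinates if it obeys $\sigma(\eta)$ at each $\eta\in u$ in that set.

In $V[G_\xi][H]$ let $\Theta_\xi$ be the set of those $\tau$ which some condition of the quotient $R_\xi/H$ forces to be the record. By $\circledast_\xi$ the record always belongs to $\Theta_\xi$, and $\Theta_\xi$ is countable. So $\Theta_\xi$ is coded by a real. Since $Q$ is c.c.c.\ in $V[G_\xi]$, a $Q$-name for this real lies in $V$. By $\sigma$-closure there are $q_1\ge q^\mu$ in $P_\mu$ and $Q$-names $\dot\Theta_\xi\in V$ such that, for each $\xi\in v$, $q_1\rs\xi$ forces that $\dot\Theta_\xi$ is a name for $\Theta_\xi$. From now on $\Theta_\xi$ is the value of this name. We claim that $Q$ forces the following.
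\begin{itemize}
\item[(A)] Let $\zeta\le\xi$ be in $v$, and let $\tau,\tau'\in\Theta_\xi$ agree below $\zeta$. If at each $\eta\in u\cap[\zeta,\xi)$ they obey a common term of height $\delta$, then $\tau=\tau'$.
\item[(B)] Let $\xi\in v$, $\tau\in\Theta_\xi$ and $i,n<\omega$. Then there is $(b,\sigma)\in D^N_n$ such that $b\in H$, $\tau$ obeys $\sigma$ below $\xi$, and $\sigma_i(\eta)\sq\sigma(\eta)$ for all $\eta\ge\xi$.
\end{itemize}
These statements are absolute between $V[H]$ and $V[G][H]$. So we may verify them with the help of a generic $G\subseteq P_\lambda$ containing $q_1$.

For (A), let $K$ and $K'$ be $R_\xi$-generic filters inducing $H$, with records $\tau$ and $\tau'$. Suppose that $\eta\in u\cap[\zeta,\xi)$ and that the records agree below $\eta$. By Claim~\ref{basicR}(3), $K$ and $K'$ contain the same members of $R_\eta\cap N$. As $R_\eta$ is c.c.c., each entry of a term in $F^0_\eta$ is decided on a maximal antichain included in $N$. So $K$ and $K'$ give the same values to the members of $F^0_\eta$, and hence to those of $F^1_\eta$. Since the records obey a common term of height $\delta$, we get $\tau(\eta)=\tau'(\eta)$. Now (A) follows by induction on $\eta$.

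For (B), let $D'$ be the set of $(b,\sigma)\in D_n$ with $\sigma_i(\eta)\sq\sigma(\eta)$ for all $\eta\ge\xi$. The restrictions of its members are dense in $R_\xi$. To see this, take a condition in $R_\xi$, append $\sigma_i\rs[\xi,\lambda)$, and extend the result to $(b,\sigma)\in D_n$. By Claim~\ref{basicR}(2) we may assume $\sigma_i\sq^*\sigma$. At the finitely many exceptional $\eta\ge\xi$ replace $\sigma(\eta)$ by $\sigma_i(\eta)\pt\sigma(\eta)$. This gives an equivalent condition, which is in $D'$. Now $D'\in N[G]$ and $R_\xi$ is c.c.c.\ in $V[G]$. Hence every $R_\xi$-generic filter contains the restriction of a member of $D'\cap N$. Apply this to a filter that induces $H$ and has record $\tau$.

\smallskip\noindent
\emph{Step 3: the thread.} Let $C\in V$ be the countable set of triples $(\xi,i,\rho)$ such that $\xi\in v$, $i<\omega$, $\rho$ is a thread with domain $u\cap\xi$, each $\rho(\eta)$ is a member of $F^1_\eta$ of height $\delta$, and $\rho(\eta)=\dot w_\eta$ for almost all $\eta$. Let $(\xi,i,\rho)\le(\xi',i',\rho')$ if $\xi\le\xi'$, $i\le i'$, $\rho\subseteq\rho'$ and
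\[\sigma_i(\eta)\sq\rho'(\eta)\quad\text{for all }\eta\in u\cap[\xi,\xi').\]
This is a partial order, since the $\sigma_i$ increase at every coordinate. We can always enlarge $i$. We can also enlarge $\xi$: use $\dot w_\eta$ where $\sigma_i(\eta)\sq\dot w_\eta$, and $\sigma_i(\eta)\pt\dot w_\eta$ at the finitely many other new coordinates.

Work in $V[H]$. For $\zeta\in v$, $\tau_0\in\Theta_\zeta$ and $n<\omega$, let $E(\zeta,\tau_0,n)$ be the set of $(\xi',i',\rho')\in C$ for which there is $\xi\in v\cap[\zeta,\xi']$ with the following property. Whenever $\tau\in\Theta_\xi$ extends $\tau_0$ and obeys $\rho'$ on $[\zeta,\xi)$, there is $(b,\sigma)\in D^N_n$ such that
\begin{itemize}
\item[(a)] $b\in H$, and $\tau$ obeys $\sigma$ below $\xi$;
\item[(b)] $\sigma(\eta)\sq\rho'(\eta)$ for $\eta\in u\cap[\xi,\xi')$;
\item[(c)] $\sigma(\eta)\sq\sigma_{i'}(\eta)$ for $\eta\in u\setminus\xi'$.
\end{itemize}
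This set is dense. Let $(\xi,i,\rho)\in C$ with $\xi\ge\zeta$. By (A) at most one $\tau\in\Theta_\xi$ extends $\tau_0$ and obeys $\rho$ on $[\zeta,\xi)$. If there is none, the triple is in the set already. Otherwise take $(b,\sigma)$ from (B) for $\tau$, $i$ and $n$. Choose $i'\ge i$ with $\sigma\sq^*\sigma_{i'}$, and then $\xi'\ge\xi$ so large that (c) holds. For $\eta\in u\cap[\xi,\xi')$ let $\rho'(\eta)=\dot w_\eta$ if $\sigma(\eta)\sq\dot w_\eta$, and $\rho'(\eta)=\sigma(\eta)\pt\dot w_\eta$ in the finitely many other cases. This gives an extension of $(\xi,i,\rho)$ in $E(\zeta,\tau_0,n)$.

By property (C) there is in $V$ an increasing sequence in $C$ that is forced to meet all the sets $E(\zeta,\tau_0,n)$, and whose first two entries tend to $\mu$ and to $\omega$. Let $\rho$ be the union of its threads. Then $\dom\rho=u$, and $\sigma_i\sq^*\rho$ for all $i$.

\smallskip\noindent
\emph{Step 4: the condition.} Obtain $q\in P_\mu$ from $q_1$ by replacing $\sigma^{q_1}(\eta)$ with $\rho(\eta)$ wherever $\rho(\eta)\not\sq\sigma^{q_1}(\eta)$. Below each $\xi<\mu$ we have $\rho(\eta)=\dot w_\eta\sq\sigma^{q_1}(\eta)$ for almost all $\eta\in u$. So by Claim~\ref{basicP}(3) $q$ is a condition, and $q\rs\xi$ is equivalent to $q_1\rs\xi$ for all $\xi<\mu$. In particular $q$ still forces that each $\dot\Theta_\xi$ names the set of possible records. Also $q\ge p_i$ for all $i$, since $\sigma_i\sq^*\rho\sq^*\sigma^q$. So $q$ decides $R^N$ and the $D^N_n$ in the same way as $q_0$.

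Let $q\in G$, and let $K\subseteq R_\lambda$ be generic. By Claim~\ref{basicR}(3) there is $\zeta\in v$ such that $\rho(\eta)[K]\subseteq g_\eta$ for all $\eta\in u\setminus\zeta$. Let $\tau_0$ be the record of $K_\zeta$, and let $n<\omega$. Our sequence passes above some $(\xi',i',\rho')\in E(\zeta,\tau_0,n)$, with witness $\xi$. The record of $K_\xi$ is in $\Theta_\xi$, extends $\tau_0$ and obeys $\rho'$ on $[\zeta,\xi)$. Take $(b,\sigma)\in D^N_n$ with (a)--(c) for this record. By (b), (c) and the order of $C$ we have $\sigma(\eta)\sq\rho(\eta)$ for all $\eta\ge\xi$. Together with (a), this gives $b\in H$ and $\sigma(\eta)[K]\subseteq g_\eta$ for all $\eta$. Hence $(b,\sigma)\in K$.

Finally, by (A), for each $\xi\in v\setminus\zeta$ the record of $K_\xi$ is the only member of $\Theta_\xi$ that extends $\tau_0$ and obeys $\rho$ on $[\zeta,\xi)$. So the sequence of all these records is in $V[H]$. By Claim~\ref{basicR}(3), $K\cap N$ is computed from this sequence, $H$ and $R^N$. This proves \eqref{goal}.
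\end{proof}

Claims~\ref{inherit}, \ref{succ} and \ref{limit} prove Theorem~\ref{itthm}.

\section{The final models}

We first explain the coordinates outside $J$. They add fast sets, on which a tower without uncountable orthogonal sets becomes ample. Then we prove the results stated in the introduction.

\begin{claim}\label{fast}
Assume Hypothesis~\ref{hyp}. Let $\xi\notin J$, $V'=V[G_\xi][K_\xi]$ and $Z_\xi=\bigcup_{p\in G_{\xi+1}}c^p_\xi$. Then $Z_\xi$ is uncountable. If $\bar z\in V'$ is a tower and no uncountable set in $V'$ is orthogonal to $I(\bar z)$, then $\la z_\beta\cup(\beta\setminus Z_\xi):\beta<\omega_1\ra$ is ample in $V'[G_{\xi+1}]$.
\end{claim}

\begin{proof}
By density, $Z_\xi$ is uncountable and $Z_\xi\setminus E$ is countable for every club $E\in V[G_\xi]$. The same holds for clubs $E\in V'$, because $R_\xi$ is c.c.c. By passing to traces on $Z_\xi$, it suffices to show that every uncountable family of pairwise disjoint non-empty finite subsets of $Z_\xi$ has infinitely many members in one $z_\beta$. Let $\dot{\mathcal A}$ name such a family. We may assume that the hypothesis on $\bar z$ is forced outright. Given $p$, we make Choice~\ref{setting} and work in $V'$ with $p^*\in G_\xi$.

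Call $\mathcal E\subseteq[\omega_1]^k$ \emph{large} if every club includes a member of $\mathcal E$. If $k>0$ and $\mathcal E$ is large, then by a diagonal intersection there are stationarily many $\alpha$ for which $\{e\setminus\{\alpha\}:e\in\mathcal E,\ \min e=\alpha\}$ is large. Let $\gamma<\delta$. For every uncountable $X\subseteq\omega_1$ in $N'$ there is $\beta<\delta$ such that $z_\beta\cap X\setminus\gamma$ is infinite. So $X$ meets $z_\delta\cap[\gamma,\delta)$. Choosing the points one after the other, we see that every large $\mathcal E\in N'$ has a member included in $z_\delta\cap[\gamma,\delta)$.

For $q\in U^N$ consider the sets $e$ that some extension of $q$ in $U$ forces into $\dot{\mathcal A}$. Every club of $V'$ includes such an $e$. So for some $k$ those of size $k$ form a large family, which is in $N'$. Consequently, for each $\gamma<\delta$, densely many members of $U^N$ force some $e\subseteq z_\delta\cap[\gamma,\delta)$ into $\dot{\mathcal A}$. By Claim~\ref{inherit}(1), some $p'\ge p^*$ forces that a fixed increasing sequence in $U^N$ meets all these dense sets. A bound of this sequence with restriction $p'$ forces that $z_\delta$ includes infinitely many members of $\dot{\mathcal A}$.
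\end{proof}

The ideals associated with trees and gaps need not be $\aleph_1$-generated. The next claim reduces them to ideals that are.

\begin{claim}\label{reduce}
Assume that $\non(\mathcal M)=\aleph_1$ and that $I$ is a P-ideal. Assume that for every limit $\delta<\omega_1$ we have an increasing sequence $\la\delta_k\ra$ with limit $\delta$ and sets $B_{\delta,k}\subseteq[\delta_k,\delta)$ such that
\begin{itemize}
\item[(a)] the range of every member of $\prod_kB_{\delta,k}$ is in $I$;
\item[(b)] for every uncountable $X\subseteq\omega_1$ there is $\delta$ such that $X$ meets all $B_{\delta,k}$.
\end{itemize}
Then there is a tower with $I(\bar z)\subseteq I$ such that no uncountable set is orthogonal to $I(\bar z)$.
\end{claim}

\begin{proof}
Let $\mathcal X\subseteq\omega^\omega$ be non-meager of size $\aleph_1$. For each $\delta$ such that all $B_{\delta,k}$ are non-empty, fix surjections $e_{\delta,k}\colon\omega\to B_{\delta,k}$. For $x\in\mathcal X$ let $a_{\delta,x}=\{e_{\delta,k}(x(k)):k<\omega\}$. These $\aleph_1$ members of $I$ belong to some $I(\bar z)\subseteq I$. If $X$ and $\delta$ are as in (b), then comeager many $x$ satisfy $e_{\delta,k}(x(k))\in X$ for infinitely many $k$. So $X\cap a_{\delta,x}$ is infinite for some $x\in\mathcal X$.
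\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $W$ be obtained from a model of CH by a c.c.c.\ complete Boolean algebra. A name for a non-meager sequence of $\aleph_1$ reals generates a complete subalgebra of size at most $\aleph_1$. Let $V$ be the corresponding intermediate model. It satisfies CH, and $W=V[H]$ for a c.c.c.\ forcing $Q\in V$. Passing to the cone above a condition in $H$, we may assume that $Q$ forces the reals of $V$ to be non-meager. By Claim~\ref{cohen}, Hypothesis~\ref{hyp} holds in $V$.

We build an iteration in $\omega_2$ rounds. Suppose that a round starts at $\mu$. List all nice $P_\mu*\dot R_\mu$-names for towers. For each tower $\bar z$ in the list append three coordinates:
\begin{itemize}
\item a coordinate $\xi\in J$, with the tower $\bar z$;
\item a coordinate $\xi+1\notin J$;
\item a coordinate $\xi+2\in J$, with the tower $\la z_\beta\cup(\beta\setminus Z_{\xi+1}):\beta<\omega_1\ra$.
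\end{itemize}
At the coordinates in $J$ we use a name that gives the indicated tower if it is ample at that stage, and the trivial tower otherwise.

Let $\lambda^*$ be the total length. Take $G\subseteq P_{\lambda^*}$ generic over $W$, and then $K$ generic for $R_{\lambda^*}/H$. Let $W^*=V[G][K]$. By Claim~\ref{basicP} and Theorem~\ref{itthm}, $W^*$ has the same cofinalities and the same $\omega$-sequences of ordinals as $W$. The forcing $P_{\lambda^*}*\dot R_{\lambda^*}$ is $\aleph_2$-c.c., the union of its proper initial segments is dense in it, and $\lambda^*$ has cofinality $\omega_2$. So every tower in $W^*$ is listed in some round.

\smallskip
$(\gamma)$ Work in $W^*$. Suppose that no uncountable set is orthogonal to $I(\bar z)$. Then none is in an intermediate model. So by Claim~\ref{fast} the indicated tower is used at the third coordinate $\xi+2$ belonging to $\bar z$. Some fiber of $g_{\xi+2}$ has uncountable intersection with $Z_{\xi+1}$, and by \eqref{total} this intersection is inside $I(\bar z)$. Applying this to the traces of $\bar z$ on uncountable sets, transported to $\omega_1$, we see that every uncountable set has an uncountable subset inside $I(\bar z)$.

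It follows that $\bar z$ is ample. Indeed, given uncountably many pairwise disjoint sets of size $k$, thin them out $k$ times, so that for each $j<k$ their $j$-th elements form a set inside $I(\bar z)$. The union of countably many of the remaining sets is then almost included in some $z_\beta$. Ampleness is downwards absolute to the intermediate models. So $\bar z$ itself is used at its first coordinate $\xi$, and the fibers of $g_\xi$ are the required decomposition.

\smallskip
For $(\alpha)$ and $(\beta)$ we use the ideals of \cite{AT}. Note that $\non(\mathcal M)=\aleph_1$ still holds in $W^*$.

$(\alpha)$ Let $T$ be an Aronszajn tree with underlying set $\omega_1$. Let $I$ consist of the countable sets that contain only finitely many predecessors of each node. For a limit $\delta<\omega_1$ the sets $\{s<\delta:s<_Tt\}$, $t\in T$, form a countable family $\{b_k:k<\omega\}$, since the levels of $T$ are countable. Hence $I$ is a P-ideal. Let $B_{\delta,k}=[\delta_k,\delta)\setminus(b_0\cup\dots\cup b_k)$. Clause \ref{reduce}(a) is clear. By $\omega_1\to(\omega_1,\omega)^2$, every uncountable subset of $T$ includes an infinite antichain. So for an uncountable $X$ there is $\delta$ such that each $X\cap[\delta_k,\delta)$ includes an infinite antichain. This gives \ref{reduce}(b).

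By Claim~\ref{reduce} and $(\gamma)$, $T$ is a countable union of sets inside $I$. In such a set every node has finitely many predecessors from the set, and the nodes with the same number of them form an antichain. So $T$ is special.

$(\beta)$ Let $\la a_\alpha,b_\alpha:\alpha<\omega_1\ra$ be a gap. That is, both sequences of subsets of $\omega$ are $\subseteq^*$-increasing, $a_\alpha\cap b_\alpha=\emptyset$, and no set almost includes all $a_\alpha$ while being almost disjoint from all $b_\alpha$. Let $I$ consist of the countable sets $A$ such that $\{\alpha\in A\cap\beta:a_\alpha\cap b_\beta\subseteq n\}$ is finite for all $\beta$ and $n$. For $A\subseteq\delta$ only the $\beta\le\delta$ matter, so $I$ is a P-ideal. Let $B_{\delta,k}=\{\alpha\in[\delta_k,\delta):a_\alpha\cap b_\delta\not\subseteq k\}$. Again \ref{reduce}(a) is clear.

Let $X$ be uncountable. The set $c_\gamma=\bigcup\{a_\alpha:\alpha\in X\setminus\gamma\}$ almost includes every $a_\alpha$, so it meets some $b_\beta$ in an infinite set. Choose $\delta$ such that for every $\gamma<\delta$ there is such a $\beta<\delta$ and $c_\gamma=\bigcup\{a_\alpha:\alpha\in X\cap[\gamma,\delta)\}$. Then $X$ meets all $B_{\delta,k}$. By Claim~\ref{reduce} and $(\gamma)$ there is an uncountable set inside $I$, and it indexes a Hausdorff subgap.
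\end{proof}

\begin{remark}
By the $\aleph_2$-c.c., every uncountable set of reals in $W^*$ is covered by a set in $W$ of the same size. So for every relation on the reals that belongs to $W$, the least size of a dominating family is the same in $W$ and in $W^*$. In particular Cicho\'n's diagram is unchanged.
\end{remark}

\begin{proof}[Proof of Conclusion~\ref{models}]
In the Cohen extension, $\aleph_1$ of the generic reals form a non-meager set.

The Silver product $\mathbb S$ consists of the countable partial functions $p$ from $\kappa\times\omega$ to $2$ that omit infinitely many points of each column $\{i\}\times\omega$, ordered by inclusion. As is well known, under our assumptions it preserves cofinalities, has the Sacks property, and forces $\cof(\mathcal N)=\aleph_1$ and $2^{\aleph_0}=\kappa$. It remains to see that it is a $\sigma$-closed forcing followed by a c.c.c.\ forcing.

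Let $\mathbb S^*$ be the same set, with $p\le^*q$ if $p\setminus q$ is finite. The terms of a $\le^*$-increasing sequence can be changed, each at finitely many points, so that they increase under inclusion. In doing so we can reserve finitely many omitted points at each step, so that the union is a condition. Thus $\mathbb S^*$ is $\sigma$-closed. The identity is a projection from $\mathbb S$ to $\mathbb S^*$, and the quotient is the generic filter $G^*$ ordered by inclusion.

Let $N\prec H(\chi)$ be countable and contain a condition $p_0$ and a name for a maximal antichain of the quotient. Let $D_n$, $n<\omega$, list the dense open subsets of $\mathbb S$ in $N$. We build increasing $p_n\in N$ and increasing finite sets $e_n$ with union $(N\cap\kappa)\times\omega$. Considering the functions $\nu\colon e_n\to2$ one after the other, extend $p_n$ outside $e_n$ to $p_{n+1}$ such that $\nu\pt p_{n+1}\in D_0\cap\dots\cap D_n$ for all $\nu$. By bookkeeping, put enough points outside $\dom p_n$ into $e_n$ to make $q=\bigcup_np_n$ a condition.

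If $q\in G^*$, then the generic function $x\colon\kappa\times\omega\to2$ almost includes $q$. So for all large $n$ it includes $(x\rs e_n)\pt p_{n+1}$. Hence every generic filter of the quotient meets all the sets $D_n\cap N$, and the antichain is included in $N$. So the quotient is c.c.c.\ in $V[G^*]$, which is a model of CH.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
By $\diamondsuit$ there are normal Souslin trees $S_n$, $n<\omega$, such that every product $S_0\times\dots\times S_k$ is c.c.c. (Take distinct cones over one level of Jensen's free Souslin tree.) In any extension, let $Z$ be the tree of all sequences $\la h_n:n<\omega\ra$ such that, for a common $\alpha<\omega_1$, each $h_n$ maps $\alpha$ one-to-one onto an antichain of $S_n$. It is ordered by extension in all coordinates. As long as some $S_n$ is Souslin, $Z$ has no uncountable chain.

By \cite{BMR}, the finite specializing functions of a tree without uncountable chains form a c.c.c.\ forcing. Iterate this forcing $\omega_2$ times with finite support, always for the current tree $Z$. We check inductively that all the products stay c.c.c. After forcing with $S_0\times\dots\times S_k$, the tree $S_{k+1}$ is still Souslin. So $Z$ has no uncountable chain there, and its specializing forcing is still c.c.c. By symmetry, the specializing forcing keeps $S_0\times\dots\times S_k$ c.c.c. At a limit stage, the product of the iteration with $S_0\times\dots\times S_k$ is the union of a continuous chain of c.c.c.\ complete suborders, and so is c.c.c.

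In the final model $W$ we have $2^{\aleph_0}=\aleph_2$, and $Z$ is an increasing union of $\omega_2$ special subtrees. An outer model with the same reals has the same $\omega_1$ and the same $Z$. If no $S_n$ were Souslin there, then $Z$ would have a chain of length $\omega_1$. If $\omega_2$ is preserved, this chain lies in one of the special subtrees, which is impossible.
\end{proof}

\end{document}
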